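\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\let\eps\varepsilon
\newcommand{\IN}{{\mathbb N}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\IQ}{{\mathbb Q}}
\newcommand{\IR}{{\mathbb R}}
\newcommand{\CG}{{\mathcal G}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Sh}{Sh}
\newcommand{\cov}[1]{\xrightarrow{\,#1\,}}

\begin{document}

\title{Set of periods for continuous maps on arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sets of periods of continuous maps are known on the interval, on the
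circle and on trees. On a general topological graph, they have been described
only up to a finite set that depends on the map.

We show that circle maps of degree $1$ account for all graphs. For each graph
$G$ there is an integer $N$ such that the set of periods of any continuous map
of $G$ is exactly a union of at most $N$ sets $kA$, where $k\le N$ and $A$ is
the set of periods of a circle map of degree $1$. Conversely, for a given $N$,
all such unions that contain $1$ occur on a single graph. Moreover, a map of
$G$ with no period less than or equal to $N$ has the same set of periods as one
circle map of degree $1$.
\end{abstract}

\section{Introduction}

In \cite{Mis}, Misiurewicz determines the sets of periods of circle maps of
degree $1$. Such a set consists of the denominators of all fractions, reduced
or not, in the interior of an interval, together with a multiple of a tail of
Sharkovskii's ordering \cite{Sha} for each rational endpoint. We call these
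sets \emph{circle sets}. The other degrees are treated in \cite{BGMY}. The
problem is also solved for stars \cite{Bal} and for trees \cite{AY,AJM}: the
set of periods of a tree map is made of tails of Baldwin's orderings and of a
finite set, with bounds that depend only on the tree.

Much less is known when the graph has both loops and branching points. The
graph $\sigma$ and the figure eight have been studied for maps that fix the
branching point \cite{LL,LPR}. The rotation theory of \cite{AR}, which is
continued in \cite{Rsun}, was built in order to compute sets of periods, but
the results are partial even for $\sigma$ \cite{AR2}. For arbitrary graphs,
Blokh \cite{Blo1,Blo2} proved that a set of periods differs by a finite set
from a finite union of sets $k\IN$ and $\{2^ik\mid i\ge0\}$. The size of the
finite set is not controlled, so this description puts no restriction on a
cofinite set, and it does not distinguish two circle maps with non degenerate
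rotation intervals. The question of what the sets of periods of a given graph
look like is raised in \cite[Introduction]{AR} and in \cite{Rbook}. It is
pointed out in \cite{AR} that one should expect at least the kinds of sets
found on trees and on the circle.

We prove that there is no other kind. For every graph $G$ there is an integer
$N$ such that, for every continuous map $f\colon G\to G$,
\[
\Per(f)=k_1A_1\cup\cdots\cup k_rA_r\cup B_1\cup\cdots\cup B_t .
\]
Here the $A_i$ are circle sets, $k_1+\cdots+k_r$ is at most the first Betti
number of $G$, and $t\le N$. Each $B_i$ is a singleton, or a tail of
Sharkovskii's ordering multiplied by an integer $d\le N$, or a set
$\{ip+jn\mid i\ge0,\ j\ge1\}$ with $p\le N$ (Theorem~\ref{theo:main}). The
sets $B_i$ are themselves multiples of circle sets. This gives a
characterisation of the families of sets, each containing $1$, that can be
realised on one graph (Corollary~\ref{cor:converse}). We also prove that, if
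$f$ has no small period, then $\Per(f)$ is a single circle set
(Theorem~\ref{theo:large}). No assumption is made on the degree, on the
branching points or on the regularity of $f$.

The proof deals with two opposite situations. If every loop contains a point
with a short orbit, we cut the graph into trees along these orbits and we
attach a covering graph to each periodic orbit. As in \cite{Rsun}, which draws
on Hofbauer's diagram \cite{Hof}, its vertices are arcs with one prescribed
end, and periodic points are found by the positive covering of \cite{AR}. A
short closed path is obtained from the minimal arcs, in the same way as
Baldwin \cite{Bal} defines the type of an orbit. If on the contrary $f$ has no
small period, we use an orbit of smallest period as a ruler and show that $f$
is close to a rigid rotation. A first entry map, of the kind used to
renormalise circle maps, is then a true circle map whose periodic orbits
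correspond to those of $f$. This part is related to the study of graph maps
with no periodic point at all \cite{LM,MS}. The general case is reduced to
these two by collapsing subgraphs, a device that goes back to Blokh's work.

Section 2 fixes the notation and recalls Misiurewicz's theorem. Section 3
contains the tools for finding periodic points. In Section 4 we cut the graph
along a finite invariant set and code the orbits, and in Section 5 we use the
covering graph to describe the periods in this situation. Section 6 is devoted
to maps without small periods. The main result and its consequences are in
Section 7.

\section{Definitions and first properties}
\subsection{Graphs and graph maps}

A \emph{graph} $G$ is a connected finite CW complex of dimension at most $1$,
endowed with a distance. We write $e(G)$ for its number of edges and $b(G)$
for its first Betti number. It has at most $e(G)+1$ vertices, and
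$b(G)\le e(G)$. A \emph{loop} is a subset homeomorphic to a circle; there are
at most $2^{e(G)}$ loops. A \emph{tree} is a graph with no loop. Every
continuous map from a tree to itself has a fixed point.

A \emph{subgraph} is a non empty compact connected subset of $G$. A connected
set meets each edge in at most two intervals. Hence a subgraph is a graph with
at most $2e(G)$ edges, and a connected open set has at most $2e(G)$ boundary
points. In a tree, or in the universal covering of a graph, $[x,y]$ is the arc
from $x$ to $y$, and $r_K$ is the natural retraction onto a subtree $K$. This
retraction is locally constant outside $K$.

In the whole paper, $f\colon G\to G$ is continuous and $\IN=\{1,2,\ldots\}$.
The \emph{period} of a periodic point is its least period, and $\Per(f)$ is
the set of all periods. A set $Z$ is \emph{invariant} if $f(Z)\subset Z$. For
such a set, $\Per_Z(f)$ is the set of periods of the periodic orbits that are
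disjoint from $Z$.

\begin{definition}
A quantity is \emph{bounded} if it has an upper bound that depends only on
$e(G)$ and, when a finite invariant set $Z$ is part of the data, on $\#Z$. The
bound never depends on $f$.
\end{definition}

\subsection{Circle maps of degree 1}

For $s\in\IN\cup\{2^\infty\}$, let $\Sh(s)$ be the set of integers that are
equal to $s$ or come after $s$ in the list
\[
3,\ 5,\ 7,\ \ldots,\ 2\cdot3,\ 2\cdot5,\ \ldots,\ 4\cdot3,\ 4\cdot5,\ \ldots,\
2^\infty,\ \ldots,\ 4,\ 2,\ 1.
\]
A non empty union of such sets is again one of them. By Sharkovskii's theorem,
a continuous map of a compact interval with a point of period $n$ has points
of all periods in $\Sh(n)$.

\begin{definition}
Let $c\le d$ be real numbers and $s_c,s_d\in\IN\cup\{2^\infty\}$. The
associated \emph{Misiurewicz cone} is the subset of $\IN\times\IZ$ made of
\begin{itemize}
\item the pairs $(n,k)$ such that $c<k/n<d$,
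\item the pairs $(mq,mp)$ such that the reduced fraction $p/q$ is $c$ and
$m\in\Sh(s_c)$, or is $d$ and $m\in\Sh(s_d)$.
\end{itemize}
A \emph{circle set} is the set of first coordinates of a Misiurewicz cone. It
may be empty.
\end{definition}

Let $H\colon\IR\to\IR$ be a lifting of a continuous circle map of degree $1$.
A periodic orbit has \emph{type} $(n,k)$ if its period is $n$ and
$H^n(x)=x+k$ above it. The following theorem is due to Misiurewicz \cite{Mis};
see also \cite[Section~3.9]{ALM}.

\begin{theorem}\label{theo:Mis}
The set of types of $H$ is a Misiurewicz cone, where $[c,d]$ is the rotation
interval of $H$. Conversely, every circle set is the set of periods of a
continuous circle map of degree $1$.
\end{theorem}

\subsection{Elementary sets}

\begin{definition}
For $p,n\in\IN$, we set $A(p,n):=\{ip+jn\mid i\ge0,\ j\ge1\}$. A subset of
$\IN$ is \emph{$N$-elementary} if it is a singleton, or a set $d\cdot\Sh(s)$
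with $d\le N$, or a set $A(p,n)$ with $p\le N$.
\end{definition}

\begin{lemma}\label{lem:elementary}
Every $N$-elementary set is equal to $kA$, where $k\le N$ and $A$ is a circle
set.
\end{lemma}

\begin{proof}
The sets $\{n\}=n\cdot\Sh(1)$ and $d\cdot\Sh(s)$ are circle sets, with a
degenerate interval. For $A(p,n)$, we divide by $\gcd(p,n)\le N$ and assume
that $p$ and $n$ are coprime. There is a basis $(u,w)$ of $\IZ^2$ whose first
coordinates are $p$ and $n$. The non zero lattice points of the closed cone
spanned by $w$ and $w+nu$ are the points $iu+jw$ with $j\ge1$ and
$0\le i\le nj$. They form a Misiurewicz cone with $s_c=s_d=3$. Their first
coordinates fill $A(p,n)$, because $ip+jn$ is unchanged when $(i,j)$ is
replaced by $(i-n,j+p)$.
\end{proof}

\section{Positive covering and invariant subgraphs}

Let $h$ be a continuous map between two trees. A non degenerate arc $[x,y]$
\emph{positively $h$-covers} a non degenerate arc $[x',y']$ if $[h(x),h(y)]$
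contains $[x',y']$ with the same orientation. The next proposition is a
variant of \cite[Proposition~2.3]{AR}, and we recall its short proof.

\begin{proposition}\label{prop:cover}
For $t\in\IZ/m\IZ$, let $h_t\colon T_t\to T_{t+1}$ be continuous maps between
trees, and let $I_t\subset T_t$ be arcs such that $I_t$ positively
$h_t$-covers $I_{t+1}$. Then there are points $x_t\in I_t$ such that
$h_t(x_t)=x_{t+1}$ for all $t$.
\end{proposition}

\begin{proof}
Identify $I_0$ with $[0,1]$, and let $g\colon I_0\to I_0$ be the composition
of the maps $r_{I_{t+1}}\circ h_t$. It fixes $0$ and $1$. If $g$ is not
locally constant at $0$, we set $x_0:=0$. Otherwise $g$ has a smallest
positive fixed point $x_0$, and $g(y)<y$ on $(0,x_0)$. In both cases $x_0$ is
a fixed point at which $g$ is not locally constant. Since $r_{I_{t+1}}$ is
locally constant outside $I_{t+1}$, none of the retractions moves the
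successive images of $x_0$.
\end{proof}

\medskip
The boundary of a basin of attraction is a second source of periodic points.

\begin{lemma}\label{lem:trap}
Let $h$ be a continuous map of a graph $K$, and let $U$ be a non empty
connected open set with $h(U)\subset U$. If some orbit never meets $U$, then
$h$ has a periodic orbit of period at most $2e(K)$, which is disjoint from $U$
and contains no point where $h$ is locally constant.
\end{lemma}

\begin{proof}
The set $B:=\bigcup_{i\ge0}h^{-i}(U)$ is open, different from $K$, and
$h^{-1}(B)=B$. Let $B_0$ be its connected component containing $U$. Then
$h(B_0)\subset B_0$. The set $\partial B_0=\overline{B_0}\setminus B$ is thus
non empty and invariant, and it has at most $2e(K)$ points. Hence it contains
a periodic orbit. If $h$ were constant near a point $x\in\partial B_0$, we
would have $h(x)\in B_0$, which is impossible.
\end{proof}

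\begin{lemma}\label{lem:allperiodic}
If $f$ has no period less than or equal to $2e(G)$, then every invariant
subgraph $W$ contains all the periodic points of $f$.
\end{lemma}

\begin{proof}
Suppose that a periodic orbit $P$ is disjoint from $W$. For every $\eps>0$
there is a continuous map $\pi_\eps\colon G\to G$, which is $\eps$-close to
the identity, fixes the points of $P$, and sends into $W$ a connected open
neighbourhood $U$ of $W$ disjoint from $P$. By Lemma~\ref{lem:trap},
$f\circ\pi_\eps$ has a periodic point of period at most $2e(G)$. Letting
$\eps$ tend to $0$ along a subsequence, we obtain such a point for $f$, which
is a contradiction.
\end{proof}

\medskip
The next lemma says that a set containing an orbit cannot grow for a long time
without producing a small period.

\begin{lemma}\label{lem:growth}
Let $K\subset G$ be a union of $c$ subgraphs, each of which meets an invariant
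set $Y\subset K$. Let $K_j:=K\cup f(K)\cup\cdots\cup f^j(K)$. There is an
integer $C$, depending only on $e(G)$ and $c$, such that for some $j\le C$ the
set $K_j$ is invariant or contains a periodic point of period at most $C$.
\end{lemma}

\begin{proof}
We add one point of each of the $c$ subgraphs to the vertices of $G$, and we
call $e$ the new number of edges. Every component of $K_j$ meets $Y$, so it
contains a component of $K$ and hence a vertex. The set of vertices and edges
contained in $K_j$ increases with $j$. Thus there is $j_0\le(2e+1)^2$ such
that this set is the same for $j_0$ and for $j_1:=j_0+2e+1$. Then $K_{j_1}$ is
obtained from $K_{j_0}$ by attaching at most $2e$ disjoint half-open arcs,
which we call whiskers, each by one end. For $j_0\le j\le j_1$, the set $K_j$
contains an initial part of each whisker.

Suppose that $K_{j_1-1}$ is not invariant. There is $x\in K$ with
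$f^{j_1}(x)\notin K_{j_1-1}$, and then $f^i(x)\in K_i\setminus K_{i-1}$ for
$1\le i\le j_1$. Two of the points $f^i(x)$ with $j_0<i\le j_1$ lie in the
same whisker. We write them $u=f^i(x)$ and $f^s(u)$, with $1\le s\le2e$. The
point $f^s(u)$ is beyond $u$ in the whisker.

Remove from $K_i$ the part of this whisker beyond $u$, and let $K'$ be the
component of $u$ in what remains. Let $K''$ be the component of $u$ in
$K_{j_1}$. Then $f^s(K')\subset K''$, and there is a retraction
$r\colon K''\to K'$ that is locally constant outside $K'$. The map
$h:=r\circ f^s\colon K'\to K'$ is constant and equal to $u$ on a connected
open neighbourhood $U$ of $u$ in $K'$, which can be taken disjoint from $K$.
The subgraph $K'$ contains a point of $Y$. Its $f^s$-orbit stays in
$K\cap K''\subset K'$, so it is an $h$-orbit that never meets $U$.
Lemma~\ref{lem:trap} gives a periodic orbit of $h$, of period at most
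$2e(K')$, along which $h$ is not locally constant. The retraction does not act
along this orbit, which is therefore a periodic orbit of $f^s$ in $K_{j_1}$.
\end{proof}

\section{Partition of the graph and itineraries}\label{sec:partition}

In this section and the next one, $G$ is not a point and $Z$ is a non empty
finite invariant set that \emph{meets every loop} of $G$. Let $T$ be the
universal covering of $G$, let $F\colon T\to T$ be a lifting of $f$, and let
$\widetilde Z$ be the preimage of $Z$.

\begin{definition}
A \emph{cell} is the closure of a connected component of
$T\setminus\widetilde Z$. The \emph{marks} of a cell are its points that
belong to $\widetilde Z$.
\end{definition}

The components of $G\setminus Z$ contain no loop, so they lift
homeomorphically. Hence every cell is a finite tree. It has at least one mark,
and its marks are endpoints. We choose one cell above each component of
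$G\setminus Z$ and call these cells \emph{basic}. We regard them as disjoint
trees, and we identify their unmarked points with the points of
$G\setminus Z$. Let $\mu$ be the total number of endpoints of the basic cells,
and let
\[
\kappa:=\mu^3 .
\]
These two numbers are bounded.

\begin{definition}
A \emph{letter} is a pair $a=(D,E)$, where $D$ is a basic cell and $E$ is any
cell. Let $\gamma$ be the deck transformation such that $D':=\gamma(E)$ is
basic. We say that $a$ goes from $D$ to $D'$, and we set
\[
f_a:=\gamma\circ r_E\circ F\colon D\to D'.
\]
If $x\in D$ is unmarked and $F(x)$ is an unmarked point of $E$, then $(D,E)$
is \emph{the letter of $x$}. The \emph{itinerary} of a point whose orbit
avoids $Z$ is the sequence of the letters of its iterates.
\end{definition}

The map $f_a$ is continuous and sends marks to marks. The point $f_a(x)$ is
unmarked if and only if $a$ is the letter of $x$, and in this case
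$f_a(x)=f(x)$.

\begin{remark}\label{rem:refine}
Two points have the same letter if and only if they are joined by a path in
$G\setminus Z$ whose image is homotopic, with fixed endpoints, to a path in
$G\setminus Z$. Hence the coding becomes finer when $Z$ is enlarged.
\end{remark}

\begin{definition}
A \emph{word} of length $m$ is a sequence of letters $w=a_0\ldots a_{m-1}$,
where $a_t$ goes from $D_t$ to $D_{t+1}$ and $D_m=D_0$. It is \emph{primitive}
if it is not a repetition of a shorter word. We set
$f_w:=f_{a_{m-1}}\circ\cdots\circ f_{a_0}\colon D_0\to D_0$.
\end{definition}

\begin{lemma}\label{lem:period}
Let $w$ be a primitive word of length $m$. If $f_w$ has an unmarked periodic
point of period $k$, then $km\in\Per_Z(f)$.
\end{lemma}

\begin{proof}
Marks go to marks, so all the successive images of this point are unmarked. It
is therefore a periodic point of $f$, its orbit avoids $Z$, and its itinerary
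is $www\ldots$. Since $w$ is primitive, its period is a multiple of $m$. As
$f^m$ and $f_w$ agree along its $f_w$-orbit, this period is $km$.
\end{proof}

\begin{lemma}\label{lem:threemarks}
If $f_w$ has three distinct periodic marks, then $w$ is a repetition of a word
of length at most $\kappa$.
\end{lemma}

\begin{proof}
Following the three marks along $www\ldots$, we obtain a periodic sequence of
triples of distinct marks. Suppose that $f_a$, with $a=(D,E)$, sends
$z_1,z_2,z_3$ to distinct marks. Then the points $F(z_i)$ retract to three
distinct endpoints of $E$, so the centre of the triod that they span is an
unmarked point of $E$. Thus each triple of the sequence determines the current
letter, and hence the next triple. There are at most $\kappa$ triples, so both
sequences have a period less than or equal to $\kappa$.
\end{proof}

\section{The covering graph associated to a periodic orbit}

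Let $P=\{x_j\mid j\in\IZ/n\IZ\}$ be a periodic orbit of period $n$ that is
disjoint from $Z$, with $f(x_j)=x_{j+1}$. Let $a_j$ be the letter of $x_j$,
and let $d$ be the least period of the sequence $(a_j)$. It divides $n$. In
the first three subsections we assume that
\begin{equation}\label{eq:dlarge}
d>\kappa .
\end{equation}

\subsection{Definition of the covering graph}

The map $f_{a_0\ldots a_{n-1}}$ has at least one periodic mark. By
Lemma~\ref{lem:threemarks} it has at most two. This leaves two cases, and in
each of them we define a reflexive and transitive relation $\preceq$ on
$\IZ/n\IZ$.
\begin{itemize}
\item \emph{One-sided case}: some mark $z_0$ is fixed. The marks
$z_{j+1}:=f_{a_j}(z_j)$ depend only on $j$ modulo $n$. We write $j'\preceq j$
if $z_{j'}=z_j$ and $x_{j'}\in[z_j,x_j]$.
\item \emph{Two-sided case}: no mark is fixed, and two marks are exchanged.
Let $\Lambda_0$ be the set of these two marks. The sets
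$\Lambda_{j+1}:=f_{a_j}(\Lambda_j)$ have two elements and depend only on $j$
modulo $n$. We write $j'\preceq j$ if $\Lambda_{j'}=\Lambda_j$.
\end{itemize}
A \emph{chain} is a set in which any two elements are comparable. In both
cases, $\IZ/n\IZ$ is a union of at most $\mu^2\le\kappa$ chains. In the first
case there is one chain for each mark $z$ and each endpoint $y$ of the same
cell, namely $\{j\mid z_j=z,\ x_j\in[z,y]\}$. In the second case there is one
chain for each pair of marks.

\begin{definition}
The \emph{covering graph} $\CG$ has $\IZ/n\IZ$ as its set of vertices, and it
has an arrow $j\to j'$ whenever $j'\preceq j+1$. A \emph{closed path} of
length $m$ is an $m$-periodic sequence $(j_t)_{t\in\IZ}$ with
$j_t\to j_{t+1}$ for all $t$. Its word is $a_{j_0}\ldots a_{j_{m-1}}$.
\end{definition}

\subsection{Closed paths with primitive words}

The arcs $[z_j,x_j]$ overlap, so different closed paths may have the same
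word. To control the periods we need the word, and not only the path, to be
primitive.

\begin{lemma}\label{lem:primitive}
There is $p\le\kappa$ such that, for all $i_0\ge\kappa+4$ and $k\ge1$, the
graph $\CG$ has a closed path of length $i_0p+kn$ whose word is primitive.
\end{lemma}

\begin{proof}
Choose a least element in each of the chains. Every vertex has an arrow to one
of these elements, so $\CG$ has a closed path $\alpha$ of length
$p\le\kappa$. Let $\beta$ be the closed path of length $n$ that starts at the
same vertex and follows the arrows $j\to j+1$. We fix $m:=i_0p+kn$.

For a closed path $(j_t)$, we write $w_t:=a_{j_t}$. We call $t$ a
\emph{defect} if $w_t\ne w_{t+p}$. A \emph{run} is a maximal interval of
integers without defect. If $[t,t+sp)$ contains no defect, then the letters
are $p$-periodic on $[t,t+sp+p)$. Therefore, if in each period we delete the
block of letters indexed by $[t,t+sp)$, or write it twice, then the run that
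contains it is shortened or lengthened by $sp$, and the rest of the pattern of
defects is unchanged.

The closed path $\alpha^{i_0}\beta^k$ has a defect. Otherwise $(w_t)$ is
$p$-periodic. Since $n>p$, the word of $\beta$ then begins with the word of
$\alpha$, and so does what follows the first copy of $\beta$. Thus
$w_{t+n}=w_t$ for $p$ consecutive values of $t$, and hence for all $t$. So
$(w_t)$ is a shift of $(a_j)$, which contradicts \eqref{eq:dlarge}.

Among the closed paths of length $m$ that have a defect and begin with
$\alpha^i$, we choose one for which $i$ is maximal. Then $i\ge\kappa+4$. The
interval $[0,(i-1)p)$ is contained in a run, which we call the first run. If
the word is primitive, we are done. Otherwise, some proper divisor of $m$ is a
period of $(w_t)$. Then there is a run $J$ of maximal length that is not
congruent to the first run modulo $m$, and we may assume that
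$J\subset[(i-1)p,m)$. It has at least $(\kappa+3)p$ elements, so it contains
$\kappa+1$ integers larger than $ip$ in arithmetic progression with difference
$p$. Two of the corresponding vertices are in the same chain. We thus find
$t>ip$ and $t'=t+sp$ in $J$, with $1\le s\le\kappa$, such that $j_t$ and
$j_{t'}$ are comparable.

If $j_{t'}\preceq j_t$, then $j_{t-1}\to j_{t'}$ is an arrow. We delete the
vertices $j_t,\ldots,j_{t'-1}$ and we add $s$ copies of $\alpha$ at the
beginning. The new closed path has length $m$, it has a defect and it begins
with $\alpha^{i+s}$. This contradicts the choice of $i$.

Hence $j_t\preceq j_{t'}$, and $j_{t'-1}\to j_t$ is an arrow. We write the
block $j_t,\ldots,j_{t'-1}$ twice and we remove $s$ copies of $\alpha$ at the
beginning. The new closed path has length $m$. The run $J$ has been lengthened
and no other run has, so there is now a unique longest run modulo $m$. The new
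word is therefore primitive.
\end{proof}

\subsection{Relation between closed paths and periodic points}

\begin{lemma}\label{lem:realise}
If a closed path of $\CG$ has a primitive word $w$ of length $m>\kappa$, then
$f_w$ has an unmarked fixed point.
\end{lemma}

\begin{proof}
Let $(j_t)$ be the closed path.

\emph{One-sided case.} The arc $I_t:=[z_{j_t},x_{j_t}]$ positively covers
$I_{t+1}$ under $f_{a_{j_t}}$. The fixed point given by
Proposition~\ref{prop:cover} could be a mark, so we first shorten one of the
arcs.

If the mark $z_{j_t}$ determined the letter $a_{j_t}$, it would also determine
the next mark, and the letters would have a period less than or equal to
$\mu$. Hence there are two times $t,t'$ with the same mark $z$ and with
different letters $a=(D,E)$ and $a'=(D,E')$. Since $z$ is an endpoint of $D$,
the arcs $I_t$ and $I_{t'}$ have a common point $y\ne z$. We claim that,
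possibly after exchanging $t$ and $t'$, there is $u\in(z,y]$ with
$f_a(u)=f_a(z)$. If $F(z)\notin E$, then $f_a$ is constant near $z$ and the
claim holds; the same goes for $E'$. Otherwise, $E$ and $E'$ leave $F(z)$ in
two different directions. The point $F(y)$ is not in one of these directions,
say that of $E$. Then $r_E(F(y))=F(z)$ and we take $u:=y$.

We replace $I_t$ by $[u,x_{j_t}]$. This arc is non degenerate and contains no
mark, and the positive coverings still hold. By Proposition~\ref{prop:cover},
$f_w$ has a fixed point whose image at time $t$ is unmarked. This fixed point
is then unmarked.

\emph{Two-sided case.} The map $f_w$ permutes the two marks $z,z'$ of
$\Lambda_{j_0}$. If it exchanges them, take any fixed point of the tree map
$f_w$. It is not a mark, by Lemma~\ref{lem:threemarks}.

Suppose now that $f_w$ fixes $z$ and $z'$, and follow the ordered pair
$(z,z')$ along $w$. Since $m>\mu^2$ and $w$ is primitive, some ordered pair
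$(y,y')$ occurs with two different letters $a=(D,E)$ and $a'=(D,E')$. Both
$f_a$ and $f_{a'}$ separate $y$ from $y'$, so the arc $[F(y),F(y')]$ has non
degenerate intersections with $E$ and with $E'$. Say that it meets $E$ first.
Then $F(y')\notin E$ and $F(y)\notin E'$. Thus $f_a$ is constant near $y'$ and
$f_{a'}$ is constant near $y$. It follows that $f_w$ is constant near $z$ and
near $z'$. A suitable arc $[u,u']\subset(z,z')$ then positively $f_w$-covers
itself, and Proposition~\ref{prop:cover} gives an unmarked fixed point.
\end{proof}

\medskip
Lemmas \ref{lem:primitive}, \ref{lem:realise} and \ref{lem:period} together
give the following result.

\begin{proposition}\label{prop:long}
If $d>\kappa$, there is $p\le\kappa$ such that $ip+kn\in\Per_Z(f)$ for all
$i\ge\kappa+4$ and $k\ge1$.
\end{proposition}

\subsection{The periods of the orbits that avoid $Z$}

We now drop the assumption \eqref{eq:dlarge}.

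\begin{proposition}\label{prop:trichotomy}
There is a bounded integer $C$ such that every $n\in\Per_Z(f)$ satisfies one
of the following conditions:
\begin{enumerate}
\item $n\le C$,
\item $d\cdot\Sh(n/d)\subset\Per_Z(f)$ for some divisor $d\le C$ of $n$,
\item $A(p,n+Cp)\subset\Per_Z(f)$ for some $p\le C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $P$ and $d$ be as above. A \emph{block} is a set
$\{x_j\mid j\equiv j_0 \bmod d\}$. It lies in one basic cell, and its
\emph{hull} is the smallest subtree of this cell containing it. A hull
contains no mark, so we can view it as a subset of $G$. Let $\lambda(Z)$ be
the least number of vertices of $G$ in the hull of a block. We show that
either one of the three conditions holds, or there is an invariant set
$Z'\supset Z$ of bounded cardinality, disjoint from $P$, with
$\lambda(Z')<\lambda(Z)$. This is enough, because $\lambda(Z)\le e(G)+1$ and
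$\Per_{Z'}(f)\subset\Per_Z(f)$.

If $d>\kappa$, then (iii) holds by Proposition~\ref{prop:long}. If
$n=d\le\kappa$, then (i) holds. So we assume that $d\le\kappa$ and $d<n$. We
number $P$ in such a way that the hull $K$ of the block $P_0$ of $x_0$
contains $\lambda(Z)$ vertices. The word $w:=a_0\ldots a_{d-1}$ is primitive,
and $P_0$ is a periodic orbit of $g:=f_w$ of period $n/d$.

Suppose that $\lambda(Z)=0$. Then $K$ is an arc inside an edge, and $r_K$
sends every point outside $K$ to an endpoint of $K$, hence into $P_0$. By
Sharkovskii's theorem, $r_K\circ g\colon K\to K$ has orbits of all periods in
$\Sh(n/d)$. Such an orbit is $P_0$ or avoids $P_0$. In both cases it is an
unmarked periodic orbit of $g$, and (ii) follows from Lemma~\ref{lem:period}.

Suppose that $\lambda(Z)>0$. We claim that $g$ has a periodic point $y\in K$
of period at most $\mu$. Let $v\in K$ be a fixed point of $r_K\circ g$. If
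$g(v)=v$, we take $y:=v$. Otherwise $g(v)\notin K$ and $v\notin P_0$, and for
every $x\in P_0$ the arc $[v,x]$ positively $g$-covers $[v,g(x)]$. At most
$\mu$ of the arcs $[v,x]$, $x\in P_0$, are minimal for inclusion, and each of
them positively covers a minimal one. The claim follows from
Proposition~\ref{prop:cover}.

The point $y$ is unmarked, so it is periodic for $f$ with period at most
$d\mu$. If $y\in P$, then (i) holds. Otherwise let $Z'$ be the union of $Z$
and the orbit of $y$. By Remark~\ref{rem:refine}, $P_0$ is a union of blocks
for $Z'$. Their hulls are contained in $K\setminus\{y\}$. The point $y$ is not
an endpoint of $K$, so it separates two points of $P_0$, and two of these
hulls are disjoint. One of the two misses a vertex of $G$ that belongs to $K$.
Hence $\lambda(Z')<\lambda(Z)$.
\end{proof}

\begin{theorem}\label{theo:cut}
Let $Z$ be a non empty finite invariant set that meets every loop of $G$.
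There is a bounded integer $N$ such that $\Per_Z(f)$ is a union of at most $N$
sets that are $N$-elementary.
\end{theorem}

\begin{proof}
We use the three conditions of Proposition~\ref{prop:trichotomy}. The periods
satisfying (i) give at most $C$ singletons. For each $d\le C$, the union of
the sets $d\cdot\Sh(n/d)$ given by (ii) is empty or is a single set
$d\cdot\Sh(s)$. Finally, fix $p\le C$ and a class modulo $p$. Let $n_0$ be the
smallest period in this class that satisfies (iii) with this $p$, if there is
one. The set $A(p,n_0+Cp)$ is contained in $\Per_Z(f)$, and it contains all
the integers $n\ge n_0$ of the class except $C$ of them. We add as singletons
those exceptions that belong to $\Per_Z(f)$.
\end{proof}

\section{Maps without small periods}

\subsection{Approximate rotations}

Let $\omega\in H^1(G,\IZ)$ be a primitive class with $f^*\omega=\omega$. Let
$\widehat G$ be the associated infinite cyclic covering, and let $\tau$ be the
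generator of its deck group determined by $\omega$. The map $f$ has a lifting
$F\colon\widehat G\to\widehat G$, and $F$ commutes with $\tau$. A periodic
orbit of $f$ has \emph{type} $(n,k)$ if its period is $n$ and $F^n=\tau^k$
above it.

\begin{definition}
The map $f$ is an \emph{$(\eps,\eta)$-rotation} if there are such a class
$\omega$, a real number $\rho$ and a continuous map
$\psi\colon\widehat G\to\IR$ such that
\begin{enumerate}
\item $\psi\circ\tau=\psi+1$,
\item $|\psi\circ F-\psi-\rho|\le\eta$,
\item $\psi$ maps $\psi^{-1}((-\eps,\eps))$ homeomorphically onto
$(-\eps,\eps)$.
\end{enumerate}
We use $\psi$ to identify the arc in (iii) with $(-\eps,\eps)$.
\end{definition}

\begin{proposition}\label{prop:renormalise}
For all $e\in\IN$ and $\eps>0$, there exist $\eta>0$ and $N_1\in\IN$ with the
following property. If $e(G)\le e$ and $f$ is an $(\eps,\eta)$-rotation with
no period less than or equal to $N_1$, then the set of types of $f$ is a
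Misiurewicz cone.
\end{proposition}

\begin{proof}
By Hurwitz's theorem \cite[Theorem~193]{HW}, for every real $\rho$ there is a
reduced fraction $k_1/n_1$ such that
\[
|n_1\rho-k_1|<\min\left(\frac{\eps}{10},\frac1{\sqrt5\,n_1}\right).
\]
(If $\rho$ is rational, we take $\rho$ itself.) This condition is open in
$\rho$. By compactness of $\IR/\IZ$, we can require that $n_1\le M$, where $M$
depends only on $\eps$. We set $\eta:=\min(\eps/(10M),1/(20M^2))$ and
$N_1:=2(e+2)M$. Then
\[
\delta:=|n_1\rho-k_1|+n_1\eta<\min\left(\frac\eps5,\frac1{2n_1}\right).
\]
The map $\Phi:=\tau^{-k_1}\circ F^{n_1}$ satisfies
$|\psi\circ\Phi-\psi|\le\delta$ and has no fixed point. Hence $\Phi(x)-x$ has
a constant sign on $[-\eps/2,\eps/2]$. Changing $\omega$ and $\psi$ into their
opposites if necessary, we assume that this sign is negative.

The function $\psi\circ\Phi$ attains its minimum over $\{\psi\ge0\}$ at some
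point $v\in[0,\delta]$. We set $u:=\Phi(v)$, so that $v-\delta\le u<0$. We
have
\begin{equation}\label{eq:gate}
\psi(x)\ge v\ \Longrightarrow\ \psi(\Phi(x))\ge u,\qquad\qquad
\psi(x)\le v\ \Longrightarrow\ \psi(\Phi(x))<v.
\end{equation}
The first implication comes from the choice of $v$. The second one comes from
the sign of $\Phi(x)-x$ if $\psi(x)\ge-\eps/2$, and from $\delta<\eps/2$
otherwise.

\medskip\noindent\emph{Step 1: $\psi(\Phi^i(x))$ tends to $-\infty$ for every
$x$.} The set $K:=\psi^{-1}([u,v+1])$ consists of the arc $[u,v]$ and of a
copy of $G$ cut at one point. It is a graph with at most $e+2$ edges. By
\eqref{eq:gate}, $\Phi(K)\subset\{\psi\le v+1\}$. Let $h\colon K\to K$ be
$\Phi$ followed by the retraction that sends $\{\psi\le u\}$ to $u$. The set
$U:=[u,v)$ is open in $K$ and $h(U)\subset U$. A periodic orbit of $h$ that
avoids $U$ is a periodic orbit of $\Phi$. By Lemma~\ref{lem:trap} and the
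choice of $N_1$, every orbit of $h$ meets $U$. Thus every $\Phi$-orbit
starting in $K$ enters $\{\psi<v\}$, and it stays there. We conclude by
applying this to the translates of $K$.

\medskip\noindent\emph{Step 2: construction of a circle map.} If
$\psi(x)>v$, let $i(x)\ge1$ be the first time such that
$\psi(\Phi^{i(x)}(x))<v$. By \eqref{eq:gate}, the point
$\xi(x):=\Phi^{i(x)}(x)$ belongs to $[u,v)$. We set
\[
\theta(x):=i(x)+\frac{\xi(x)-u}{v-u}.
\]
This function is continuous on $\{\psi>v\}$. Indeed, $i$ is locally constant
at $x$ unless $\Phi^{i(x)-1}(x)=v$. In this last case $\theta(x)=i(x)$, and a
point close to $x$ enters $\{\psi<v\}$ either at time $i(x)-1$ close to $v$,
or at time $i(x)$ close to $u$.

Choose integers $n_2,k_2$ with $0\le n_2<n_1$ and $n_2k_1-n_1k_2=1$, and set
$\Psi:=\tau^{-k_2}\circ F^{n_2}$. Since
$n_2\rho-k_2=\frac1{n_1}+\frac{n_2}{n_1}(n_1\rho-k_1)$, we have
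\[
\psi\circ\Psi\ge\psi+\frac1{n_1}-\delta>\psi+\delta .
\]
Thus $\Psi([u,v])\subset\{\psi>v\}$, and we can define a continuous function
on $[0,1]$ by
\[
H(t):=\theta\bigl(\Psi(u+t(v-u))\bigr).
\]
As $\Psi(u)=\Phi(\Psi(v))$, we have $H(1)=H(0)+1$. So $H$ extends to a lifting
of a circle map of degree $1$. If we identify the circle with $[u,v)$, this
map is $\xi\circ\Psi$, and the integer part of $H$ counts the iterates of
$\Phi$ that are used. In particular the rotation interval of $H$ is contained
in $[1,+\infty)$.

\medskip\noindent\emph{Step 3: comparison of the types.} The vectors
$(n_1,k_1)$ and $(n_2,k_2)$ form a basis of $\IZ^2$. We show that the
automorphism
\[
\Theta(n',k'):=k'\,(n_1,k_1)+n'\,(n_2,k_2)
\]
maps the set of types of $H$ onto the set of types of $f$.

Let $P$ be a periodic orbit of $f$ of type $(n,k)=\Theta(n',k')$, and let
$\widehat P$ be its preimage in $\widehat G$. The group $\IZ^2$ acts
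transitively on $\widehat P$, the vector $(i,j)$ acting as
$\tau^{-j}\circ F^i$, and the stabiliser of every point is generated by
$(n,k)$. On $\widehat P$, the map $\Phi^n$ is a power of $\tau$, and this
power is negative by Step~1. Therefore $n'\ne0$, and $\psi$ goes from
$+\infty$ to $-\infty$ along each two-sided $\Phi$-orbit in $\widehat P$. By
\eqref{eq:gate}, the first point of such an orbit in $\{\psi<v\}$ lies in
$[u,v)$; we call it the entry point. There are $|n'|$ such orbits, and $\Psi$
permutes them cyclically. The map $\xi\circ\Psi$ permutes their entry points
in the same way. So the entry points form a periodic orbit of the circle map,
of some type $(|n'|,k'')$ with $k''\ge1$. The map
$\Phi^{k''}\circ\Psi^{|n'|}$ fixes them. Hence $\Theta(|n'|,k'')$ is a
multiple of $\Theta(n',k')$, necessarily with factor $\pm1$. Its first
coordinate is positive, so $(|n'|,k'')=(n',k')$.

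Conversely, a periodic point of the circle map is fixed by some
$\Phi^{k'}\circ\Psi^{n'}$ with $k'\ge1$. It therefore belongs to $\widehat P$
for some periodic orbit $P$ of $f$. Being the image under $\xi$ of a point of
$\widehat P$, it is an entry point. So every periodic orbit of the circle map
arises as above.

By Theorem~\ref{theo:Mis}, the types of $H$ form a Misiurewicz cone. The
automorphism $\Theta$ preserves primitive vectors, and it sends the region
$k'\ge n'>0$ into the half-plane $n>0$. The image of this cone is thus again a
Misiurewicz cone.
\end{proof}

\subsection{An orbit of smallest period}

We are going to show that a map with a large smallest period is an approximate
rotation. In this subsection, $q$ is the smallest period of $f$, and
$P=\{x_j\mid j\in\IZ/q\IZ\}$ is an orbit of period $q$, with
$f(x_j)=x_{j+1}$. We assume that $q$ is larger than some constant depending
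only on $e(G)$, which will be increased finitely many times.

\begin{definition}
A \emph{slot} is a compact arc that is contained in the interior of an edge
and meets $P$ exactly at its two endpoints. A point of $P$ is \emph{ordinary}
if it is an endpoint of two slots. A path \emph{crosses} a slot $I$ if one of
its subpaths has image $I$. For two slots $I,I'$, we write $I\cov{i}I'$ if the
path $f^i|_I$ crosses $I'$.
\end{definition}

There are at most $q$ slots, and all but a bounded number of points of $P$ are
ordinary. As for interval maps, $I\cov{i}I'\cov{j}I''$ implies
$I\cov{i+j}I''$, and $I\cov{i}I$ implies that $f^i$ has a fixed point. Hence
\begin{equation}\label{eq:girth}
I\cov{i}I\ \text{ with }\ i\ge1\quad\Longrightarrow\quad i\ge q .
\end{equation}

\begin{lemma}\label{lem:slots}
One can attach to each ordinary point $x_j$ a slot $I_j$ with endpoint $x_j$,
in such a way that the slots $I_j$ are distinct and, for all $i\ge1$,
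\begin{equation}\label{eq:window}
I_j\cov{i}I_k\quad\Longrightarrow\quad k\in\{j+1,\ldots,j+i\}\pmod q .
\end{equation}
\end{lemma}

\begin{proof}
Consider the pairs $(I,x_j)$, where $x_j$ is ordinary and $I$ is a slot with
endpoint $x_j$. Let $i\ge1$ be the smallest integer such that $x_{j+i}$ is
ordinary. The path $f^i|_I$ joins $x_{j+i}$ to another point of $P$, so it
crosses a slot $I'$ with endpoint $x_{j+i}$. We choose such a slot and obtain
a map $(I,x_j)\mapsto(I',x_{j+i})$. It has a cycle, whose total duration is
$q$ or $2q$.

A cycle of duration $2q$ would contain all the pairs. A slot with two ordinary
endpoints would then occur at two times that are distinct modulo $q$, and one
of the two delays between them would be less than $q$. This contradicts
\eqref{eq:girth}. So the cycle has duration $q$ and it defines the slots
$I_j$. We have $I_k\cov{l}I_{k+l}$ whenever both slots are defined and
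$l\ge0$. By \eqref{eq:girth}, they are distinct. If $I_j\cov{i}I_k$, let
$l\in\{0,\ldots,q-1\}$ be congruent to $j-k$. Then $I_j\cov{i+l}I_j$, so
$i+l\ge q$. This gives \eqref{eq:window}.
\end{proof}

\medskip
We call the slots $I_j$ \emph{numbered}, we orient $I_j$ away from $x_j$, and
we denote their union by $S$. All but a bounded number of slots are numbered.

\begin{lemma}\label{lem:W}
There is a bounded integer $C$ such that $W:=\bigcup_{i\le C}f^i(S)$ is an
invariant subgraph that contains all the periodic points of $f$.
\end{lemma}

\begin{proof}
The set $K:=S\cup P$ has a bounded number of components, and each of them
meets $P$. Since $q$ is large, Lemma~\ref{lem:growth} with $Y=P$ shows that
$K_j$ is invariant for some bounded $j$. Every point of $P$ is the image of an
ordinary point under a bounded iterate. So $W:=K_j$ has the required form.
The components of $W$ meet $P$, and thus they are permuted cyclically. Their
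number $k$ is bounded. By Lemma~\ref{lem:allperiodic} applied to $f^k$, each
of them contains all the periodic points. Hence $k=1$.
\end{proof}

\medskip
Until the end of this subsection we replace $G$ by $W$, and we keep the
numbered slots. Let $P^*$ be the set of points of $P$ that are not a common
endpoint of two numbered slots, and let $X:=(G\setminus S)\cup P^*$. The set
$P^*$ has bounded cardinality, $X$ is compact, and $\partial X\subset P^*$. A
numbered slot is \emph{inner} if it is disjoint from $X$. This is the case for
all but a bounded number of them.

\begin{lemma}\label{lem:small}
The set $f(X)$ and each of the sets $f(I_j)$ contain a bounded number of
points of $P$.
\end{lemma}

\begin{proof}
Consider a path that starts in $P$. When it reaches for the first time another
point of $P\setminus P^*$, it has just crossed a numbered slot ending at this
point. By \eqref{eq:window}, $f^i|_{I_j}$ crosses at most $i$ numbered slots
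for $i\ge1$. Thus $f^i(I_j)$ contains at most $2i+1+\#P^*$ points of $P$.

Similarly, a path from $P\setminus P^*$ to $X$ crosses a numbered slot that is
not inner. By \eqref{eq:window} again, $f^i(I_j)$ is disjoint from $X$ as soon
as $I_j,\ldots,I_{j+i}$ are all defined and inner. For bounded $i$, this holds
for all but a bounded number of $j$. By Lemma~\ref{lem:W}, $X$ is therefore
covered by a bounded number of sets $f^i(I_j)$ with $i\le C$. Then $f(X)$ is
covered by the corresponding sets $f^{i+1}(I_j)$, and the first paragraph
applies.
\end{proof}

\medskip
If $\sigma$ is a path with endpoints in $P$, let $\nu_j(\sigma)$ be the
algebraic number of times that $\sigma$ crosses $I_j$. On closed paths,
$\nu_j$ defines a class $[\nu_j]\in H^1(G,\IZ)$. This class is zero if the
interior of $I_j$ separates $G$, and it is primitive otherwise.

\begin{lemma}\label{lem:omega}
There is a primitive class $\omega\in H^1(G,\IZ)$ with $f^*\omega=\omega$ such
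that all but a bounded number of indices $j$ have the following properties.
The slots $I_j$ and $I_{j+1}$ are defined, the path $f|_{I_j}$ is homotopic to
$I_{j+1}$ with fixed endpoints, and $[\nu_j]=[\nu_{j+1}]=\pm\omega$.
\end{lemma}

\begin{proof}
We write $b:=b(G)$ and $e:=e(G)$. Say that $j$ is \emph{good} if $I_j$ and
$I_{j+1}$ are defined, $I_{j+1}$ is inner and $I_{j+1}\not\subset f(X)$. By
Lemma~\ref{lem:small}, all but a bounded number of indices are good.

Let $j$ be good. By \eqref{eq:window}, the path $f|_{I_j}$ crosses neither of
the two numbered slots adjacent to $I_{j+1}$. It starts at $x_{j+1}$ and ends
at another point of $P$, so it is homotopic to $I_{j+1}$. Moreover, $I_{j+1}$
is crossed neither by the image of another numbered slot nor by the image of a
path in $X$. Every path with endpoints in $P$ is homotopic to a concatenation
of numbered slots and of paths in $X$ with endpoints in $P^*$. Hence, for all
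such paths $\sigma$,
\begin{equation}\label{eq:nu}
\nu_{j+1}(f\circ\sigma)=\nu_j(\sigma).
\end{equation}
In particular $f^*[\nu_{j+1}]=[\nu_j]$.

For $1\le i\le b+1$, the map $f^i$ has no fixed point. By the Lefschetz fixed
point theorem, the trace of $(f^*)^i$ on $H^1(G,\IQ)$ is $1$. By Newton's
identities, $b\ge1$ and the characteristic polynomial of $f^*$ is
$t^{b-1}(t-1)$. So the image of $(f^*)^b$ is a line, spanned by a primitive
integral class $\omega$ with $f^*\omega=\omega$.

Suppose that $j,j+1,\ldots,j+b+2e$ are good; this excludes a bounded number of
$j$. For $j\le i\le j+2e+1$, the class $[\nu_i]=(f^*)^b[\nu_{i+b}]$ is a
multiple of $\omega$. By \eqref{eq:nu} these classes are all equal. It remains
to show that they are not zero. Otherwise, the interior of each slot $I_i$,
$j\le i\le j+2e$, separates $G$. Let $s_i$ be the number of points of $P$ that
it separates from $x_i$. These are the points $y\in P$ such that
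$\nu_i(\sigma)=1$ for the paths $\sigma$ from $x_i$ to $y$. Since $f$ permutes
$P$, \eqref{eq:nu} gives $s_{i+1}=s_i$. But two of these $2e+1$ slots lie in
the same edge with the same orientation, and their numbers $s_i$ are
different. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:approx}
There exist $\eps>0$ and $C$, depending only on $e(G)$, such that $f$ is an
$(\eps,C/q)$-rotation.
\end{proposition}

\begin{proof}
Call $j$, and also $I_j$, \emph{regular} if $j$ has the properties listed in
Lemma~\ref{lem:omega}. Let $L$ be the number of regular slots; then $q-L$ is
bounded. Let $\widehat G$, $\tau$ and $F$ be associated to $\omega$. If $j$ is
regular, then $[\nu_j]=\pm\omega$, so $\widehat G$ is a chain of copies of $G$
minus the interior of $I_j$, joined by the lifts of $I_j$. Thus every lift of
a regular slot separates the two ends of $\widehat G$. All these lifts are
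then linearly ordered, and we number them by $\IZ$ so that $\tau$ adds $L$ to
the numbers. Let $\psi_0\colon\widehat G\to\IR$ be a continuous map, with
$\psi_0\circ\tau=\psi_0+L$, that sends the $k$-th lift homeomorphically onto
$[k,k+1]$ and is constant between consecutive lifts. Along a lift of $I_j$,
the map $\psi_0$ varies by $+1$ if $[\nu_j]=\omega$ and by $-1$ if
$[\nu_j]=-\omega$.

The function $\Delta:=\psi_0\circ F-\psi_0$ is $\tau$-invariant, so it is
defined on $G$. We claim that its oscillation is bounded. If $j$ and $j+1$ are
regular, Lemma~\ref{lem:omega} shows that $\Delta$ has the same value at both
ends of $I_j$. Next, let $\sigma$ be a path contained in $X$ or in a numbered
slot. Along a lift of $\sigma$, the map $\psi_0$ varies by at most $1$. By
Lemma~\ref{lem:small}, $f\circ\sigma$ meets a bounded number of regular slots,
which is less than $L$. Since $L$ consecutive lifts project to distinct slots,
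$\psi_0$ varies by a bounded amount along a lift of $f\circ\sigma$. So
$\Delta$ varies by a bounded amount along $\sigma$. Finally, any two points of
$G$ are joined by an arc, which is made of slots $I_j$ with $j$ and $j+1$
regular and of a bounded number of such paths $\sigma$. The claim follows.

The union of the regular slots has a bounded number $c$ of components. One of
them is an arc $J$ made of at least $L/c$ slots. Let $\widehat J$ be a lift of
$J$. The map $\psi_0$ is injective on $\widehat J$, and the interior of
$\widehat J$ is the full preimage of an open interval of length at least
$L/c$. Let $t_0$ be the midpoint of this interval. The map
$\psi:=(\psi_0-t_0)/L$ has the required properties, with $\eps:=1/(2c)$ and
with $\rho$ equal to any value of $\Delta/L$.
\end{proof}

\subsection{The set of periods of a map without small periods}

\begin{theorem}\label{theo:large}
For every $e$ there is an integer $N_0(e)$ with the following property. If
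$e(G)\le e$ and $f\colon G\to G$ is a continuous map with no period less than
or equal to $N_0(e)$, then $\Per(f)$ is the set of periods of a continuous
circle map of degree $1$.
\end{theorem}

\begin{proof}
The empty set is a circle set, so we assume that $f$ has a smallest period
$q>N_0(e)$. By Lemma~\ref{lem:W} and Proposition~\ref{prop:approx}, all the
periodic points lie in an invariant subgraph on which $f$ is an
$(\eps,C/q)$-rotation, where $\eps$ and $C$ depend only on $e$. If $N_0(e)$ is
large enough, Proposition~\ref{prop:renormalise} applies to this subgraph.
Thus $\Per(f)$ is a circle set, and we conclude by Theorem~\ref{theo:Mis}.
\end{proof}

\section{The set of periods of a graph map}

We now combine Theorems \ref{theo:cut} and \ref{theo:large} by induction on
the Betti number. The invariant set $Z$ in the next statement allows us to
disregard the periodic orbits created by collapsing subgraphs.

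\begin{proposition}\label{prop:induction}
Let $Z$ be a finite invariant set, possibly empty. There is a bounded integer
$N$ such that $\Per_Z(f)$ is the union of at most $N$ sets that are
$N$-elementary and of sets $k_1A_1,\ldots,k_rA_r$, where the $A_i$ are circle
sets and $k_1+\cdots+k_r\le b(G)$.
\end{proposition}

\begin{proof}
We write $e:=e(G)$. The result is obvious if $G$ is a point. We argue by
induction on $b(G)$. Each inductive step replaces $(G,Z)$ by a pair $(G',Z')$
such that $b(G')<b(G)$ and such that $e(G')$ and $\#Z'$ are bounded. Since
there are at most $e$ steps, the final integer $N$ is bounded.

\medskip\noindent\emph{Case 1: there is a loop $\Gamma$ such that $f(\Gamma)$
contains no loop.} We identify the points of $\Gamma$ that have the same image
under $f$. In the quotient $G'$, the loop $\Gamma$ is replaced by the tree
$f(\Gamma)$. So $G'$ is a graph with a bounded number of edges, and
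$b(G')=b(G)-1$. If $\pi\colon G\to G'$ is the projection, we can write
$f=h\circ\pi$ with $h\colon G'\to G$ continuous. We set $f':=\pi\circ h$ and
$Z':=\pi(Z)$. Then $\pi\circ f=f'\circ\pi$ and $h\circ f'=f\circ h$. Hence
$\pi$ induces a bijection between the periodic orbits of $f$ and those of
$f'$, which preserves the periods. The set $Z'$ is invariant, and a periodic
orbit meets $Z$ if and only if its image meets $Z'$. Thus
$\Per_Z(f)=\Per_{Z'}(f')$, and the induction hypothesis applies.

\medskip
From now on, the image of every loop contains a loop. Let $\Gamma$ be a loop.
There is a sequence of loops starting with $\Gamma$, each of which is
contained in the image of the previous one. So there exist $i,p\le2^e$ and a
loop $K\subset f^i(\Gamma)$ such that $K\subset f^p(K)$. By compactness, the
set $Y$ of points whose $f^p$-orbit stays in $K$ is not empty. We apply
Lemma~\ref{lem:growth} to $f^p$, with $K_j=f^{pj}(K)$. For some bounded $j$,
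either $K_j$ contains a periodic point of bounded period, or $f^p(K_j)=K_j$.
In the second event, we set
\[
W_\Gamma:=K_j\cup f(K_j)\cup\cdots\cup f^{p-1}(K_j).
\]
This set is invariant. Its components are permuted cyclically, there are at
most $2^e$ of them, and each one contains a loop.

\medskip\noindent\emph{Case 2: for some loop $\Gamma$, the set $W_\Gamma$ is
defined and contains no periodic point of period at most
$\max(\#Z,\,2^eN_0(2e))$.} Then $W_\Gamma$ is disjoint from $Z$. Let $k$ be
its number of components. Theorem~\ref{theo:large} applies to $f^k$ on one of
them, so $\Per(f|_{W_\Gamma})=kA$ for some circle set $A$. We collapse each
component to a point. This gives a graph $G'$ with $e(G')\le e$ and
$b(G')\le b(G)-k$, and a continuous map $f'\colon G'\to G'$. Let $Z'$ consist
of $Z$ and of the $k$ new points. A periodic orbit that meets $W_\Gamma$ is
contained in it. Therefore $\Per_Z(f)=kA\cup\Per_{Z'}(f')$, and the induction
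hypothesis applies.

\medskip\noindent\emph{Case 3: neither of the previous cases occurs.} Then,
for every loop $\Gamma$, a bounded iterate of $\Gamma$ contains a periodic
point of bounded period. So $\Gamma$ contains a point whose orbit has bounded
cardinality. We add one such orbit to $Z$ for each loop; if $G$ is a tree, we
add a fixed point. We obtain a non empty invariant set $Z'$, of bounded
cardinality, that meets every loop. The set $\Per_Z(f)$ is the union of
$\Per_{Z'}(f)$ and of at most $\#Z'$ singletons, and Theorem~\ref{theo:cut}
ends the proof.
\end{proof}

\medskip
Taking $Z=\emptyset$ and using Lemma~\ref{lem:elementary}, we obtain our main
theorem.

\begin{theorem}\label{theo:main}
For every graph $G$ there is an integer $N$, depending only on the number of
edges of $G$, with the following properties. For every continuous map
$f\colon G\to G$,
\[
\Per(f)=k_1A_1\cup\cdots\cup k_rA_r\cup B_1\cup\cdots\cup B_t ,
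\]
where the $A_i$ are sets of periods of continuous circle maps of degree $1$,
$k_1+\cdots+k_r\le b(G)$, the $B_i$ are $N$-elementary and $r+t\le N$. In
particular, $\Per(f)$ is a union of at most $N$ sets $kA$, where $k\le N$ and
$A$ is the set of periods of a continuous circle map of degree $1$.
\end{theorem}

The last assertion has a converse. Let $G_b$ be the graph obtained from a star
with $b$ branches by attaching a circle at the free end of each branch.

\begin{corollary}\label{cor:converse}
If $A_1,\ldots,A_r$ are circle sets and $k_1+\cdots+k_r\le b$, then
$\{1\}\cup k_1A_1\cup\cdots\cup k_rA_r$ is the set of periods of a continuous
map of $G_b$. Consequently, for a family of subsets of $\IN$ that all contain
$1$, the following assertions are equivalent:
\begin{enumerate}
\item there is one graph on which every set of the family is the set of
periods of a continuous map,
\item there is $N$ such that every set of the family is a union of at most $N$
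sets $kA$, where $k\le N$ and $A$ is a circle set.
\end{enumerate}
\end{corollary}

\begin{proof}
For each $i$ we reserve $k_i$ branches. We permute their circles cyclically,
in such a way that the return map has $A_i$ as its set of periods. The first
half of each of these branches is mapped linearly onto the next branch, and
the second half is mapped into the next circle. The unused branches and
circles are mapped to the centre. The centre is fixed, and it is the only
periodic point outside the circles. This proves the first assertion. It shows
that (ii) implies (i), with $b=N^2$. The other implication is
Theorem~\ref{theo:main}.
\end{proof}

\medskip
Theorem~\ref{theo:main} also yields a forcing relation that is valid on every
graph.

\begin{corollary}\label{cor:forcing}
Let $N$ be given by Theorem~\ref{theo:main}. If $f$ has $N+1$ pairwise coprime
periods in $\{2,\ldots,n\}$, then every integer larger than $n^2$ is a period
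of $f$.
\end{corollary}

\begin{proof}
Two of these periods, $m$ and $m'$, belong to the same set $kA$. Then $k=1$.
Take pairs $(m,l)$ and $(m',l')$ in a Misiurewicz cone above $A$, and let
$[c,d]$ be its interval. If $l/m\ne l'/m'$, then $d-c\ge1/n^2$ and $A$
contains every integer larger than $n^2$. Otherwise $l/m$ is an integer. If it
is interior to $[c,d]$, then $A=\IN$. If it is an endpoint, then $A$ contains
$\Sh(m)\cup\Sh(m')$. Since $m$ or $m'$ is odd, this union contains every
integer larger than $n$.
\end{proof}

\begin{remark}
Applied to the first $N+1$ primes, Corollary~\ref{cor:forcing} gives an
integer $L$ such that a map of $G$ with periods $1,\ldots,L$ has all periods.
This statement was conjectured by Misiurewicz and proved by Blokh \cite{Blo1}.
\end{remark}

\begin{remark}
The intersection of a circle set with $\{1,\ldots,n\}$ is determined by the
positions of $c$ and $d$ among the fractions of denominator at most $n$, and
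by the intersections of $\Sh(s_c)$ and $\Sh(s_d)$ with $\{1,\ldots,n\}$. Hence
on a given graph the number of possible sets $\Per(f)\cap\{1,\ldots,n\}$ grows
polynomially with $n$. In contrast, by Corollary~\ref{cor:converse}, each of
the $2^{n-1}$ subsets containing $1$ occurs on some graph.
\end{remark}

We have not tried to estimate $N$, and we do not determine which of the unions
in Theorem~\ref{theo:main} occur on a given graph. When $G$ has a unique loop,
the theorem says that $\Per(f)$ consists of one circle set and of a bounded
number of elementary sets. For maps of degree $1$ on the graph $\sigma$,
Conjecture~A of \cite{AR2} prescribes these sets more precisely, in terms of
the rotation interval. That conjecture is not decided here.

\end{document}
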